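# The talented monoid of a higher-rank graph is a type monoid: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat, Mukherjee, Pask and Sardar proved that the talented monoid of a row-finite $k$-graph without sources is the graded type monoid of its path groupoid, and is a conical refinement monoid. We prove this in about a page, from the definitions, by counting preimages under the shift. A confluence property, which was an ingredient of the original proof, comes out as a by-product. We then give short proofs of their criteria for cofinality, aperiodicity and semisimplicity.

## 1. Introduction

Let $\Lambda$ be a row-finite $k$-graph without sources. Let $T_\Lambda$ be its talented monoid, $G$ its path groupoid, and $c\colon G\to\mathbb Z^k$ the canonical cocycle. The main theorem of [HMPS] is the following.

**Theorem** ([HMPS, Theorem 3.18]). *There is an isomorphism of $\mathbb Z^k$-monoids $T_\Lambda\cong\operatorname{Typ}(G\times_c\mathbb Z^k)$, and $T_\Lambda$ is a conical refinement monoid.*

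### Previous work

The proof in [HMPS] uses:

1. a rewriting system and its confluence lemma (Lemmas 3.1 and 3.4–3.6), transferred to $T_\Lambda$ through the skew-product graph (Theorem 3.16);
2. formulas for intersections and differences of basic bisections, in terms of minimal common extensions (Lemma 3.17);
3. the Bönicke–Li model of the type monoid, and the fact that it agrees with the presentation [ABPS, Proposition 7.3];
4. a decomposition of bisections into disjoint basic pieces, followed by a matching of two partitions;
5. Wehrung's theorem that type monoids are conical and have refinement [W, Corollary 4.1.4].

For directed graphs the theorem is due to Cordeiro, Gonçalves and Hazrat [CGH]. The ungraded analogue for $k$-graphs is due to Rainone and Sims [RS, Proposition 8.11]. It gives a second route to the theorem: apply it to the skew-product graph, identify the groupoid of that graph, and compare the models of the type monoid.

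The group $H_0(G\times_c\mathbb Z^k)$ is computed in [FKPS, §6], and with its positive cone in [HMPS2]. That cone is the image of the type monoid in its group completion, so it determines the monoid only once cancellation is known.

### What is new

The contribution is the proof, which uses none of items 1–5 and none of the results just mentioned. To a compact open set $U$ we attach a number of points of $U$ for each vertex. No decomposition of $U$ is chosen, so there is no independence of decompositions to check. The count is visibly additive, and a bisection preserves it because a bisection defines a bijection. Bisections are only covered by basic sets and are never cut into disjoint pieces.

Counting along fibres is a classical idea. It underlies Krieger's dimension groups [K] and the transfer maps in [FKPS]. The observation here is that it can be applied directly to the presentation of the type monoid, one finite derivation at a time.

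Section 2 contains the definitions and Section 3 the whole proof. Section 4 reproves the principal applications in [HMPS].

## 2. Definitions

A *$k$-graph* is a nonempty countable category $\Lambda$ with a functor $d\colon\Lambda\to\mathbb N^k$ such that each path of degree $m+n$ factors uniquely as $\lambda\mu$ with $d(\lambda)=m$ and $d(\mu)=n$. Its vertex set is $\Lambda^0$, and $v\Lambda^m$ is the set of paths with range $v$ and degree $m$. We assume $0<|v\Lambda^m|<\infty$ for all $v$ and $m$.

"For large $p$" means "for all $p\ge p_0$, for some $p_0\in\mathbb Z^k$". Finitely many statements that each hold for large $p$ hold simultaneously for large $p$.

**The talented monoid.** Let $F$ be the free commutative monoid on symbols $v(n)$, where $v\in\Lambda^0$ and $n\in\mathbb Z^k$. For $p\ge n$ put
$$E_p\,v(n)=\sum_{\lambda\in v\Lambda^{p-n}}s(\lambda)(p)\in F .$$
Extending additively defines $E_pa$ for each $a\in F$ and large $p$. Then $T_\Lambda$ is the quotient of $F$ by the relations
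$$v(n)=E_p\,v(n)\qquad(p\ge n).\tag{1}$$
In [HMPS, Definition 3.9] these are imposed only when $p-n$ is a standard basis vector. This gives the same monoid, since unique factorisation gives $E_qE_p=E_q$ for $q\ge p$.

**The groupoid.** Let $X$ be the space of infinite paths, with shift maps $\sigma^m$. We use only the following parts of the construction in [KP, §2].

* For each $m\in\mathbb N^k$, each $x\in X$ is uniquely a concatenation $\lambda z$ with $d(\lambda)=m$ and $z\in X$. Here $z=\sigma^mx$.
* The cylinders $Z(\lambda)=\{\lambda z:z\in X,\ r(z)=s(\lambda)\}$ are nonempty and compact, and form a basis of the Hausdorff space $X$.
* The groupoid $G$ has a basis of compact open bisections
$$Z(\lambda,\mu)=\{(\lambda z,\ d(\lambda)-d(\mu),\ \mu z):z\in Z(s(\lambda))\},\qquad s(\lambda)=s(\mu).$$

A *bisection* is a set of arrows on which range and source are injective. The cocycle is $c(x,l,y)=l$. The skew product $G\times_c\mathbb Z^k$ is the space $G\times\mathbb Z^k$, with unit space $X\times\mathbb Z^k$. Its arrow $((x,l,y),n)$ has range $(x,n)$ and source $(y,n+l)$.

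**The type monoid.** The commutative monoid $\operatorname{Typ}(G\times_c\mathbb Z^k)$ has a generator $[U]$ for each compact open $U\subseteq X\times\mathbb Z^k$. Its relations are
$$[\emptyset]=0,\qquad [U\sqcup V]=[U]+[V],\qquad [r(B)]=[s(B)],\tag{2}$$
where $B$ is any compact open bisection.

The group $\mathbb Z^k$ acts on both monoids by translating the coordinate $n$.

A commutative monoid is *conical* if $a+b=0$ implies $a=b=0$. It has *refinement* if, whenever $a_1+a_2=b_1+b_2$, there is a $2\times2$ matrix over it with row sums $a_i$ and column sums $b_j$.

## 3. Proof of the main theorem

Define a $\mathbb Z^k$-equivariant homomorphism
$$\varphi\colon F\to\operatorname{Typ}(G\times_c\mathbb Z^k),\qquad \varphi(v(n))=[Z(v)\times\{n\}].$$

**Theorem 1.** *The map $\varphi$ is onto, and for $a,b\in F$ the following are equivalent:*

* (i) *$a=b$ in $T_\Lambda$;*
* (ii) *$\varphi(a)=\varphi(b)$;*
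* (iii) *$E_pa=E_pb$ in $F$ for large $p$.*

*Hence $\varphi$ induces an isomorphism of $\mathbb Z^k$-monoids $T_\Lambda\cong\operatorname{Typ}(G\times_c\mathbb Z^k)$. This monoid is conical, is cancellative, and has refinement.*

**Proof.** *Surjectivity, and* (i)⇒(ii). The bisection $Z(\lambda,s(\lambda))\times\{n\}$ gives
$$[Z(\lambda)\times\{n\}]=\varphi\big(s(\lambda)(n+d(\lambda))\big).\tag{3}$$
A compact open subset of $X$ is a finite union of cylinders. Subdividing them to a common degree makes the union disjoint. So $\varphi$ is onto by (3). Summing (3) over the partition $Z(v)=\bigsqcup_{\lambda\in v\Lambda^{p-n}}Z(\lambda)$ shows that $\varphi$ respects (1).

(ii)⇒(iii). Fix one infinite path $z_w\in Z(w)$ for each vertex $w$. For $p\in\mathbb Z^k$, define a partial map $\pi_p$ from $X\times\mathbb Z^k$ to $X$, and a count $N_p$ on compact open sets, by
$$\pi_p(x,n)=\sigma^{p-n}x\quad(n\le p),\qquad\qquad N_p(U)=\sum_{w\in\Lambda^0}\big|U\cap\pi_p^{-1}(z_w)\big|\;w(p).$$
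The points counted in $Z(v)\times\{n\}$ are the $(\lambda z_{s(\lambda)},n)$ with $\lambda\in v\Lambda^{p-n}$, and there are none unless $n\le p$. Thus
$$N_p(Z(v)\times\{n\})=E_p\,v(n)\qquad(p\ge n).\tag{4}$$
Finitely many sets $Z(v)\times\{n\}$ cover $U$, so $N_p(U)$ is a finite sum and lies in $F$.

Being a count, $N_p$ respects the first two relations in (2). We claim that it respects any given instance of the third for large $p$.

An arrow in $Z(\lambda,\mu)\times\{n\}$ has range and source
$$(\lambda z,\ q-d(\lambda))\quad\text{and}\quad(\mu z,\ q-d(\mu)),\qquad\text{where } q=n+d(\lambda).$$
For $p\ge q$, the map $\pi_p$ sends both to $\sigma^{p-q}z$. A compact open bisection $B$ is covered by finitely many sets $Z(\lambda,\mu)\times\{n\}$, so $\pi_p\circ r=\pi_p\circ s$ on all of $B$ for large $p$. The bijection $s(B)\to r(B)$ defined by $B$ then preserves each fibre of $\pi_p$. Hence $N_p(s(B))=N_p(r(B))$, as claimed.

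An equality $\varphi(a)=\varphi(b)$ is derived from finitely many of the relations (2). For large $p$, the count $N_p$ respects all of them. Applying $N_p$ to the derivation and using (4) gives $E_pa=E_pb$.

(iii)⇒(i). By (1), $a=E_pa=E_pb=b$ in $T_\Lambda$.

*The last assertion.* Suppose $a_1+a_2=b_1+b_2$ in $T_\Lambda$. For large $p$, (iii) gives $E_pa_1+E_pa_2=E_pb_1+E_pb_2$ in the free monoid $F$. A refinement of this equation in $F$ is, by (1), a refinement of the original one. In the same way $T_\Lambda$ inherits conicality and cancellation from $F$. ∎

**Remark.** The ungraded theorem of Rainone and Sims follows. Let $M_\Lambda$ have generators $v\in\Lambda^0$ and relations $v=\sum_{\lambda\in v\Lambda^m}s(\lambda)$. As in the first paragraph of the proof, $v\mapsto[Z(v)]$ defines a surjection $M_\Lambda\to\operatorname{Typ}(G)$.

By Theorem 1, $[Z(v)\times\{n\}]\mapsto v$ defines a translation-invariant homomorphism $f\colon\operatorname{Typ}(G\times_c\mathbb Z^k)\to M_\Lambda$. Then $[U]\mapsto f[U\times\{0\}]$ is a left inverse of the surjection. To see that it is well defined, split a compact open bisection of $G$ into finitely many pieces $B$ on which $c$ has a constant value $l$, and use $[r(B)\times\{0\}]=[s(B)\times\{l\}]$.

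## 4. The applications

The propositions below are also results of [HMPS]. From now on we use elements of $F$ to denote their classes in $T_\Lambda$. Every generator $v(n)$ is nonzero in $T_\Lambda$, by Theorem 1(iii).

For $x\in X$, write $x(m,n)$ for its segment from $m$ to $n$, and $x_m$ for the vertex $r(\sigma^mx)$. Write $v\Lambda$ for the paths with range $v$, and $v\Lambda w$ for those that also have source $w$.

### 4.1 Ideals and cofinality

An *ideal* of $T_\Lambda$ means a $\mathbb Z^k$-order ideal. This is a translation-invariant set $J\ni0$ such that $a+b\in J$ if and only if $a,b\in J$. The monoid is *simple* if its only ideals are $0$ and itself.

A set $H\subseteq\Lambda^0$ is *hereditary and saturated* if, for all $v$ and $m$,
$$v\in H\iff s(v\Lambda^m)\subseteq H.\tag{5}$$
If also $H\ne\Lambda^0$, the paths with source outside $H$ form a row-finite $k$-graph $\Lambda/H$ without sources, with vertex set $\Lambda^0\setminus H$.

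For $x\in X$ let $H_x=\{v:v\Lambda x_n=\emptyset\text{ for all }n\}$. The graph is *cofinal* if every $H_x$ is empty.

**Proposition 2** ([HMPS, 4.5, 4.8]). *The map $J\mapsto\{v:v(0)\in J\}$ is a lattice isomorphism from the ideals of $T_\Lambda$ onto the hereditary saturated sets. The monoid $T_\Lambda$ is simple if and only if $\Lambda$ is cofinal.*

**Proof.** Let $H$ be the set attached to $J$. A sum $\sum v_i(n_i)$ lies in $J$ exactly when all $v_i$ lie in $H$. So $H$ determines $J$, and (1) gives (5). Conversely, (5) says that the property "all $v_i$ lie in $H$" is unchanged by the relations (1). It therefore defines an ideal $J_H$ whose attached set is $H$. Both constructions preserve inclusion.

Each $H_x$ omits $x_0$ and satisfies (5). The forward implication follows by concatenation. For the reverse one, if $\lambda\in v\Lambda x_n$, then the initial segment of degree $m$ of $\lambda\,x(n,n+m)$ has source outside $H_x$. So simplicity forces $H_x=\emptyset$.

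Conversely, if $H\neq\Lambda^0$ satisfies (5), then $H\subseteq H_x$ for any infinite path $x$ of $\Lambda/H$. So cofinality forces $H=\emptyset$. ∎

### 4.2 Atoms and aperiodicity

An *atom* is a nonzero element that is not a sum of two nonzero elements. The monoid is *atomic* if every element is a sum of atoms. A nonzero element is *aperiodic* if its stabiliser in $\mathbb Z^k$ is trivial. The action is *free* if every nonzero element is aperiodic.

A vertex $v$ is a *leaf* if $|v\Lambda^m|=1$ for all $m$. Then $Z(v)$ is a single path $x$, and each $x_m$ is a leaf. The leaf $v$ is a *line point* if the paths $\sigma^mx$ are pairwise distinct. Since $Z(x_m)=\{\sigma^mx\}$, this means that the vertices $x_m$ are pairwise distinct.

**Lemma 3.**

* (a) *The element $v(n)$ is an atom if and only if $v$ is a leaf, and all atoms have this form. Such an atom is aperiodic if and only if $v$ is a line point.*
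* (b) *A decomposition into atoms is unique up to order.*
* (c) *An element $a$ is a sum of atoms if and only if $E_pa$ involves only leaves for large $p$. In particular, the sums of atoms form an ideal.*

**Proof.** Generators are nonzero, so an atom is a single generator $v(n)$, and $v$ is a leaf by (1).

Conversely, let $Z(v)=\{x\}$. Then $E_pv(n)$ is the single symbol $x_{p-n}(p)$, whose vertex is a leaf. By Theorem 1(iii), an equation $v(n)=a+b$ forces $E_pa=0$ or $E_pb=0$. So $v(n)$ is an atom. Likewise, $E_p$ turns two equal sums of atoms into the same list of symbols, which gives (b). It turns any element equal to a sum of atoms into a sum of symbols at leaves, which together with (1) gives (c).

Finally, $v(n)=v(n')$ implies $x_{p-n}=x_{p-n'}$ for large $p$. Conversely, $x_m=x_{m'}$ implies $v(-m)=x_m(0)=v(-m')$. This completes (a). ∎

Following [LS], $\Lambda$ is *aperiodic* if, for all distinct paths $\alpha,\beta$ with a common source $v$, there is $\tau\in v\Lambda$ such that $\alpha\tau$ and $\beta\tau$ have no common extension. It is *strongly aperiodic* if every $\Lambda/H$ is aperiodic.

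**Proposition 4** ([HMPS, 5.2, 5.9, 5.11]). *We have*
$$\text{the action is free}\ \Longrightarrow\ \Lambda\text{ is aperiodic}\ \Longrightarrow\ \text{every atom is aperiodic},$$
*and the three conditions are equivalent if $T_\Lambda$ is atomic. If the action on every quotient of $T_\Lambda$ by an ideal is free, then $\Lambda$ is strongly aperiodic. The converse holds if $T_\Lambda$ is atomic.*

**Proof.** For the first implication we condense the argument of [HMPS]. Suppose $\alpha,\beta$ violate aperiodicity, and put $q=d(\alpha)\vee d(\beta)$. Taking $\tau=v$ shows that $d(\alpha)\ne d(\beta)$. If $d(\alpha\tau)=q$, then a common extension of $\alpha\tau$ and $\beta\tau$ shows that $\alpha\tau$ extends $\beta$. By symmetry, $\alpha$ and $\beta$ have the same extensions of degree $q$. Hence
$$v(d(\alpha))=E_q\,v(d(\alpha))=E_q\,v(d(\beta))=v(d(\beta)),$$
and the action is not free.

If some atom is not aperiodic, Lemma 3(a) gives a leaf whose path $x$ has $x_m=x_n$ with $m\neq n$. The pair $x(0,m),x(0,n)$ violates aperiodicity, because all their extensions are initial segments of $x$.

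Now let $T_\Lambda$ be atomic. If $t\in\mathbb Z^k$ fixes $a\ne0$, then $t$ permutes the finitely many atoms of $a$, by Lemma 3(b). A positive multiple of $t$ therefore fixes an atom. So the third condition implies the first.

For the last two statements, set $v(n)=0$ for all $v\in H$. This turns the presentation of $T_\Lambda$ into that of $T_{\Lambda/H}$, so $T_\Lambda/J_H\cong T_{\Lambda/H}$. A leaf outside $H$ is a leaf of $\Lambda/H$, so atomicity passes to this quotient. Apply the first part to each $\Lambda/H$. ∎

In [HMPS] the first implication is also stated for row-finite graphs with sources, where only the relations with nonempty right side are imposed. The same proof applies. Generators are nonzero because no relation has an empty side. Every $s(\tau)$ with $\tau\in v\Lambda$ receives paths of degrees $q-d(\alpha)$ and $q-d(\beta)$, because $\alpha\tau$ and $\beta\tau$ have a common extension. So both expansions can be carried out one edge at a time.

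### 4.3 Semisimplicity

The proof in [HMPS] relies on the socle theory of Brown and an Huef [BH]. We replace that theory by Lemma 5 below. The idea of comparing highest and lowest degrees comes from [BH].

Let $K$ be a field. The Kumjian–Pask algebra $A=\operatorname{KP}_K(\Lambda)$ is generated by elements $S_\lambda,S_\lambda^*$ for $\lambda\in\Lambda$. The elements $P_v=S_v=S_v^*$ are orthogonal idempotents. For composable paths, $S_\lambda S_\mu=S_{\lambda\mu}$ and $S_\mu^*S_\lambda^*=S_{\lambda\mu}^*$. The remaining relations are
$$S_\lambda^*S_\mu=\delta_{\lambda,\mu}P_{s(\lambda)}\quad\text{if }d(\lambda)=d(\mu),\qquad\qquad P_v=\sum_{\lambda\in v\Lambda^m}S_\lambda S_\lambda^*.$$
We use three basic facts from [ACHR, §3]:

* each $P_v$ is nonzero;
* the elements $S_\lambda S_\mu^*$ with $s(\lambda)=s(\mu)$ span $A$;
* giving $S_\lambda S_\mu^*$ degree $d(\lambda)-d(\mu)$ defines a $\mathbb Z^k$-grading.

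The algebra is *semisimple* if it is a sum of minimal left ideals. The relations give the following decompositions of left modules:
$$A=\bigoplus_vAP_v,\qquad\qquad AP_v\cong\bigoplus_{\lambda\in v\Lambda^m}AP_{s(\lambda)}.\tag{6}$$
The isomorphism is $a\mapsto(aS_\lambda)_\lambda$, with inverse $(a_\lambda)\mapsto\sum a_\lambda S_\lambda^*$.

**Lemma 5.** *Let $v$ be a leaf. If $v$ is a line point, then $AP_v$ is simple. Otherwise $AP_v$ does not have finite length.*

**Proof.** Let $Z(v)=\{x\}$ and $t_m=S_{x(0,m)}$. Then $t_mt_m^*=P_v$, and $t_n^*t_m=S_{x(n,m)}$ for $n\le m$.

Suppose $v$ is a line point, and let $0\ne a\in AP_v$. Then $a$ is a linear combination of elements $S_\lambda t_n^*$. So for large $m$ we have $at_m=\sum c_\lambda S_\lambda$, with $c_\lambda\in K$ and distinct paths $\lambda$ of source $w=x_m$. Some $c_\mu$ is nonzero, because $a=at_mt_m^*$.

Distinct paths in $w\Lambda$ have distinct sources, so $P_wAP_w$ lies in degree $0$. Hence $S_\mu^*S_\lambda=0$ for every $\lambda\neq\mu$ in the sum: by the grading if their degrees differ, and by the relations otherwise. Therefore
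$$t_mS_\mu^*a=t_m(S_\mu^*at_m)t_m^*=c_\mu P_v ,$$
so $a$ generates $AP_v$.

Suppose instead that $x_m=x_n$, with $m>n$ in the lexicographic order. Then $u=t_mt_n^*$ is a homogeneous unit of $P_vAP_v$ of lexicographically positive degree. For $0\ne a\in AP_v$, the element $a-au$ has at least two nonzero homogeneous components: the lowest one of $a$ and the highest one of $-au$. So $a\mapsto a-au$ is an injective endomorphism of $AP_v$ whose image omits $P_v$. A module of finite length has no such endomorphism. ∎

**Proposition 6** ([HMPS, 5.12(i), 5.13]). *The left ideal $AP_v$ is minimal if and only if $v(0)$ is an aperiodic atom. Moreover, the following are equivalent:*

* (a) *$A$ is semisimple;*
* (b) *$T_\Lambda$ is atomic and the action is free;*
* (c) *$T_\Lambda$ is atomic and every atom is aperiodic;*
* (d) *$\Lambda$ is aperiodic, and the smallest hereditary saturated set containing all leaves is $\Lambda^0$.*

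**Proof.** If $AP_v$ is minimal, then $v$ is a leaf by (6). So the first statement follows from Lemmas 5 and 3(a).

By Lemma 3, the sums of atoms form the smallest ideal containing $v(0)$ for every leaf $v$. By Proposition 2, the second half of (d) therefore says that $T_\Lambda$ is atomic. Proposition 4 now gives (b)⇔(c)⇔(d).

Assume (c). By Lemma 3, for each $v$ and large $m$, the set $s(v\Lambda^m)$ consists of line points. Then (6) and Lemma 5 give (a).

Assume (a). Each $P_v$ lies in a finite sum of minimal left ideals, so each $AP_v$ has finite length. By Lemma 5 every leaf is a line point, so every atom is aperiodic. By (6), $|v\Lambda^m|$ is bounded in $m$. Choose $m$ maximising it. Since
$$|v\Lambda^{m+n}|=\sum_{\lambda\in v\Lambda^m}|s(\lambda)\Lambda^n|$$
and every term is at least $1$, every term equals $1$. So each $s(\lambda)$ is a leaf, and (1) writes every generator at $v$ as a sum of atoms. This proves (c). ∎

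The further statements in [HMPS] about the socle and about isomorphisms of semisimple algebras (5.12(ii), (iii) and 5.15) translate structure theorems of [BH] through Lemma 3(a). We do not reprove them here.
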